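\documentclass[english,prl,twocolumn,footinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\title{Bound states of a tangled chain: exact scaling laws without multifractality at the small-world critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground state of a tight-binding ring of $L$ sites with $p\le1$ random shortcuts per site, as $L\to\infty$, however $p$ depends on $L$. This state has been reported to be multifractal at the small-world critical point, $p=0$. We prove that it is localised. At fixed $Lp$ every state outside the conduction band lives on one or two shortcuts, and the mean inverse participation ratio of the ground state is given by Dawson's function, with no adjustable parameter. This is the first of an infinite sequence of exact scaling laws, in the variables $Lp,Lp^2,Lp^3,\ldots$, separated by plateaus at the energies $-t\sqrt{4+k}$. In the thermodynamic limit the ground state settles around a single site and its inverse participation ratio tends to $1/4$.
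\end{abstract}

\maketitle

\section*{Introduction}

A few random shortcuts are enough to turn a ring into a small world \cite{WS}. With $L$ sites and $p$ shortcuts per site, the change in geometry takes place when $L$ passes $\xi=p^{-1}$. This length diverges at $p=0$, which is therefore a critical point, and path lengths obey finite-size scaling in $L/\xi$ \cite{NW}.

Such networks also describe conducting polymers, whose crossings let an electron tunnel between distant parts of a chain \cite{PE,XE}. Quintanilla and Campo \cite{QC} asked how the critical point affects this electron when there is no site-energy disorder. They showed that the mean ground-state energy is a function of $L/\xi$, and found that function. For the inverse participation ratio (IPR) and higher moments they postulated that the ground state occupies $N^\alpha$ of the $N$ shortcuts. Their numerical data required a different $\alpha$ for each moment, from which they concluded that the state is multifractal. They also saw the scaling break down for $L\gg\xi$.

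Multifractality has since been studied numerically for rewired networks \cite{MBJ} and for small worlds with random site energies \cite{GM}. The closest rigorous work concerns Erd\H{o}s-R\'enyi graphs, which have no underlying ring. When these are sparse, the largest eigenvalue is asymptotic to the square root of the largest degree \cite{KS}. The extreme eigenvectors have been shown to be localised for slowly growing mean degree \cite{ADK}, and by Hiesmayr and McKenzie for mean degree between $(\ln L)^{-1/15}$ and $(\ln L)^{1/40}$ \cite{HM}. The latter authors point out that at lower densities identical neighbourhoods can produce degenerate levels. The small-world critical region, $p\sim1/L$, lies far inside this degenerate range. Here we work out how the ring lifts the degeneracy, at every density.

We begin by reducing the \emph{model} to an equation for the amplitudes at the ends of the shortcuts. We next describe the \emph{small-world effect} on all the eigenstates at fixed $L/\xi$, using a symmetry argument. We then turn to the \emph{lower band edge} and give its scaling laws, from the first shortcut to the thermodynamic limit. The longer proofs are in the Appendix.

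\section*{Model}

We use the model of Ref.~\cite{QC}. Each pair of non-adjacent sites of a ring is joined by a shortcut independently, with probability $\mathcal P=2p/(L-3)$. The number of shortcuts, $N$, has mean $Lp$. The Hamiltonian is
\begin{equation}
\hat H=-tA,\qquad A=A_0+S,
\end{equation}
where $t>0$ and $A_0$, $S$ are the adjacency matrices of the ring and of the shortcuts. We write energies as $\epsilon=-tE$. The ground state $\psi_0$ is unique and positive, with $E_0=\|A\|$. The moments of a normalised state are
\begin{equation}
P_n^{-1}=\sum_j|\psi(j)|^{2n+2},\qquad n>0,
\end{equation}
and $P_{n,0}^{-1}$ denotes those of $\psi_0$. The IPR is the case $n=1$.

All limits are taken as $L\to\infty$ with $p=p(L)\in(0,1]$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one. Limits of random quantities are meant in probability, and $\langle\ldots\rangle$ is the average over realisations.

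Call a site a \emph{terminal} if a shortcut ends there. The terminals cut the ring into \emph{segments} $e$, of lengths $\ell_e$. For $|E|>2$ put
\begin{equation}
E=\zeta^{-1}+\zeta,\quad \mu=\zeta^{-1}-\zeta,\quad z_e=\zeta^{\ell_e},
\end{equation}
with $|\zeta|=e^{-\kappa}<1$. Given amplitudes $u$ at the terminals, extend them along the segment from $a$ to $b$ by
\begin{equation}
\tilde u(a+j)=\frac{(u_a-z_eu_b)\zeta^j+(u_b-z_eu_a)\zeta^{\ell_e-j}}{1-z_e^2}.\label{ext}
\end{equation}
Substitution shows that $(E-A)\tilde u$ vanishes between the terminals and equals $Mu$ on them, where
\begin{align}
M&=\mu T(z)-S,\label{M}\\
T(z)&=1+\sum_e\frac{1}{1-z_e^2}\begin{pmatrix}z_e^2&-z_e\\-z_e&z_e^2\end{pmatrix}_e.\label{T}
\end{align}
Each $2\times2$ block acts on the two ends of $e$. The states outside the band are thus the solutions of $Mu=0$, and
\begin{equation}
u\cdot Mu=\tilde u\cdot(E-A)\tilde u.\label{form}
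\end{equation}
These formulae also hold for infinite chains, with $z_e=0$ on infinite segments. The map $u\mapsto\tilde u$ is uniformly bounded as long as $\kappa$ stays away from zero.

If all the segments are long and $\|u\|=1$, summing the geometric series in (\ref{ext}) gives, as in Ref.~\cite{QC},
\begin{align}
P_n^{-1}&=c_n(\kappa)\sum_a|u_a|^{2n+2}+o(1),\label{mom}\\
c_n(\kappa)&=\frac{\tanh^{n+1}\kappa}{\tanh[(n+1)\kappa]}.\nonumber
\end{align}
Define $\kappa_k$ by $2\sinh\kappa_k=\sqrt k$. An isolated shortcut has $T=1$, so it binds two states, with $\mu=\pm1$, $E=\pm\sqrt5$ and $\kappa=\kappa_1$.

\section*{Small-world effect}

Let $Lp\to x<\infty$ and condition on any value $N\ge1$. We shall prove the following. \emph{W.h.p.\ exactly $2N$ states lie outside the band $|\epsilon|\le2t$. Up to $o(1)$, each of them lives on one shortcut or is shared equally between two, so that}
\begin{equation}
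P_n^{-1}=\frac{c_n(\kappa_1)}{(2N')^n}+o(1),\qquad N'\in\{1,2\}.\label{onetwo}
\end{equation}
\emph{Every other state has $P_n^{-1}$ of order $L^{-n}$.} Localisation on single centres and pairs is the picture proposed by Lifshitz for dilute impurity bands \cite{Lif}. Here it is exact.

In units of $L$, the $2N$ terminals converge in law to independent uniform points on a circle. By Skorokhod's representation we may suppose that they converge almost surely. Their cyclic order is then eventually fixed, and $\ell_e/L\to y_e$. Almost surely the $y_e$ are positive and linearly independent over the rationals.

Take first $E=2\cos q$ in the band. Within a segment,
\[
\psi(j)=2\cos(qm)\psi(j\pm m)-\psi(j\pm2m),
\]
so $\psi(j)^2\le5[\psi(j\pm m)^2+\psi(j\pm2m)^2]$. Move towards the farther end and average over $1\le m\le\ell_e/4$. This gives $\psi(j)^2\le10/\lfloor\ell_e/4\rfloor$, and hence $L^{-n}\le P_n^{-1}=O(L^{-n})$.

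Now $\|A_0\|=2$, and $S$ has $N$ positive and $N$ negative eigenvalues. So at most $N$ levels lie on each side of the band. The truncated bound states of the separate shortcuts are approximate eigenvectors with disjoint supports. They show that all these levels exist and tend to $\pm\sqrt5$.

Pick one such state for each $L$, and form $z$ from its energy. Then $L^{-1}\ln|z_e|\to-\kappa_1y_e$. Because the $y_e$ are rationally independent, every non-zero polynomial in $z$ is dominated by one monomial, the one whose exponents $m_e$ minimise $\sum_em_ey_e$. (Asymptotics of this type are familiar for Perron vectors \cite{ABG}.) A non-zero rational function of $z$ is therefore asymptotic to $c\prod_ez_e^{m_e}$ with integer $m_e$. It tends to $0$ or $\infty$ unless all the $m_e$ vanish. Consequently \emph{a rational function of $z$ that stays bounded has a limit which does not depend on the signs of the $z_e$.}

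By (\ref{M}), the terminal amplitudes of our state form an eigenvector of $B(z)=T(z)^{-1}S$. The discriminant of $B(z)$ is a rational function, and it is not identically zero (see the Appendix). So the spectrum of $B(z)$ is simple for large $L$. Its eigenvectors are orthogonal in the scalar product defined by $T$, and $T\to1$. Along a subsequence they converge to an orthonormal basis $v_1,\ldots,v_{2N}$ of eigenvectors of $S$.

Let $\Pi_\nu(z)$ be the spectral projections of $B(z)$. For a fixed real vector $v$,
\begin{equation}
Q_z(v)\equiv\sum_\nu[v\cdot\Pi_\nu(z)v]^2\to Q(v)\equiv\sum_\nu(v\cdot v_\nu)^4.
\end{equation}
In terms of the eigenvalues of $B$ we have $\Pi_\nu=\prod_{\nu'\ne\nu}(B-\mu_{\nu'})/(\mu_\nu-\mu_{\nu'})$. Thus $Q_z(v)$ is symmetric in the $\mu_\nu$, and so it is a rational function of $z$.

Let $\sigma$ reverse the sign of the amplitudes at both ends of one shortcut. Then $\sigma S\sigma=S$ and $\sigma T(z)\sigma=T(z')$, where $z'$ differs from $z$ only by signs. Hence $Q_z(\sigma v)=Q_{z'}(v)$, and in the limit
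\begin{equation}
Q(\sigma v)=Q(v).
\end{equation}
The only unit vectors with $Q(v)=1$ are the $\pm v_\nu$, so $\sigma$ permutes them. If $v_\nu$ has weight $W$ on the chosen shortcut, it follows that
\begin{equation}
1-2W=v_\nu\cdot\sigma v_\nu\in\{1,0,-1\}.
\end{equation}
Every shortcut therefore carries weight $0$, $1/2$ or $1$. Its two ends share that weight equally, since $Sv_\nu=\pm v_\nu$. This applies to every subsequential limit of every state outside the band, and (\ref{mom}) gives (\ref{onetwo}).

\section*{Critical behaviour at the lower band edge}

For the ground state we can say which shortcuts are occupied, and let $N$ diverge. Suppose only that $Lp^2\to0$. \emph{W.h.p., if $N\ge1$, the ground state is shared equally by the shortcuts that end on the shortest segment.}

To prove this we use that all shortcut ends are distinct, that the shortest length $\ell_*$ diverges, and that the next shortest exceeds it by a diverging amount. For bounded $Lp$ these facts follow from $\ell_e/L\to y_e$. The Appendix establishes them for $Lp\to\infty$, together with $E_0\ge\sqrt5$. Let $a,b$ be the ends of the shortest segment and $z_*=\zeta^{\ell_*}$. Each terminal lies on two segments, so, in norm and uniformly in $N$,
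\[
T=1-z_*X+o(z_*),\qquad X=|a\rangle\langle b|+|b\rangle\langle a|.
\]
Let $v$ be the positive unit vector that is uniform on the ends of the shortcuts at $a$ and $b$. The compression of $X$ to the space $S=1$ has eigenvector $v$, with eigenvalue $\chi=1$ if $ab$ is a shortcut and $\chi=1/2$ if not. Its other eigenvalues are at most zero.

At $E=E_0$, Eq.~(\ref{form}) gives $v\cdot Mv\ge0$, whence $\mu\ge1+z_*[\chi-o(1)]$. The normalised ground-state amplitudes obey $Mu=0$, so
\[
1\ge u\cdot Su\ge1+z_*[\chi-u\cdot Xu-o(1)].
\]
Thus $u\cdot Su\to1$ and $u\cdot Xu\ge\chi-o(1)$. These force $\|u-v\|\to0$, as claimed.

Given the terminals, their pairing is uniform, so $ab$ is a shortcut with probability $1/(2N-1)$. Averaging (\ref{mom}) over $N$, with $x=Lp$, we obtain
\begin{equation}
\langle P_{n,0}^{-1}\rangle=\frac{c_n(\kappa_1)}{4^n}\sum_{N\ge1}\frac{e^{-x}x^N}{N!}\Big(1+\frac{2^n-1}{2N-1}\Big)+o(1).\label{law1}
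\end{equation}
In terms of Dawson's function, $F(y)=e^{-y^2}\int_0^ye^{s^2}ds$, the sum equals
\[
2(2^n-1)\sqrt x\,F(\sqrt x)-(2^n-2)(1-e^{-x}),
\]
as comparison of the power series shows. In particular
\begin{equation}
\langle P_{1,0}^{-1}\rangle=\frac{3}{10\sqrt5}\sqrt x\,F(\sqrt x)+o(1).\label{dawson}
\end{equation}
Equation (\ref{law1}) replaces the fitted law of Ref.~\cite{QC}. That law decays as $x^{-\alpha n}$, whereas (\ref{law1}) saturates at $c_n(\kappa_1)/4^n$.

Beyond $L\sim p^{-2}$, shortcuts begin to occur at finite distances from one another. Define a \emph{$k$-motif} $\Gamma$ to be a tree formed by joining $k+1$ infinite chains with $k$ shortcuts. Let $E_\Gamma$ and $\psi_\Gamma$ be its top eigenvalue and ground state, which follow from the finite equation $Mu=0$. Give it the weight
\begin{equation}
w_\Gamma=2^{2k+1}/|\mathrm{Aut}\,\Gamma|,
\end{equation}
where automorphisms send chains to chains. The largest $E_\Gamma$ belongs to the \emph{$k$-star}, whose shortcuts all meet at one site. For $s>\sqrt{k+3}$, only finitely many $k$-motifs have $E_\Gamma>s$.

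Each $k\ge2$ yields a further scaling law, proved in the Appendix. \emph{Let $Lp^k\to x\in(0,\infty)$. Take independent Poisson numbers of copies of the $k$-motifs, with means $xw_\Gamma$, and choose $\Gamma_*$ uniformly among the copies with the largest $E_\Gamma$. Then $E_0$ and the $P_{n,0}^{-1}$ converge, jointly in law and in their averages, to those of $\Gamma_*$. The ground state is localised on a single copy.} In particular,
\begin{equation}
\Prob(E_0\le s)\to\exp\Big(-x\sum_{\Gamma:\,E_\Gamma>s}w_\Gamma\Big)\label{lawk}
\end{equation}
for every $s>\sqrt{k+3}$ that is not one of the $E_\Gamma$.

For example, a $2$-motif is specified by the distance $\ell\ge0$ between the two shortcut ends on its middle chain. Its weight is $2$ for $\ell=0$ and $4$ otherwise. Its eigenvalue $E^{(\ell)}=2\cosh\kappa$ solves $E^2=5+e^{-\kappa\ell}$. Hence, for $Lp^2\to x$,
\begin{equation}
\langle E_0\rangle\to\sqrt6-\sum_{\ell\ge0}\big[E^{(\ell)}-E^{(\ell+1)}\big]e^{-(4\ell+2)x}.\label{law2}
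\end{equation}
The departure from $-\sqrt5t$ seen at large $L$ in Ref.~\cite{QC} (region IV there) thus begins a second scaling regime, with characteristic size $p^{-2}$.

Between successive regimes lie plateaus. \emph{If $k\ge2$, $Lp^k\to\infty$ and $Lp^{k+1}\to0$, the ground state is localised on a single $k$-star, and}
\begin{equation}
E_0\to\sqrt{4+k},\qquad P_{n,0}^{-1}\to c_n(\kappa_k)\frac{1+k^{-n}}{2^{n+1}}.\label{plateau}
\end{equation}
The ring contains a diverging number of these stars. The electron chooses the one that comes closest to another terminal.

It remains to consider $Lp^k\to\infty$ for all $k$, which includes the thermodynamic limit at fixed $p$. Let $\Delta$ be the largest number of shortcuts meeting at a site. We prove in the Appendix that \emph{half the weight of $\psi_0$ concentrates on one site with $\Delta$ shortcuts and half on its neighbours, and}
\begin{equation}
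E_0^2=\Delta+4+2p+o(1),\qquad P_{n,0}^{-1}\to2^{-n-1}.\label{thermo}
\end{equation}
Here $\Delta\ln(\Delta/p)\sim\ln L$. For fixed $p$, Eq.~(\ref{thermo}) is the counterpart of the result of Ref.~\cite{HM}, but it holds down to $p=L^{-o(1)}$. There it joins the large-$k$ limit of (\ref{plateau}).

These cases are exhaustive: every sequence $p(L)$ has a subsequence of one of the types above. They imply one bound for the whole phase diagram,
\begin{equation}
\sup_{0<p\le1}\Prob\Big(N\ge1,\ \max_j\psi_0(j)<\tfrac1{13}\Big)\to0.\label{uniform}
\end{equation}
Only the motifs $\Gamma_*$ need checking. Root the tree and assign to each shortcut its end farther from the root. These $k$ sites are distinct, so the Cauchy-Schwarz inequality gives $E_\Gamma-2\le\psi_\Gamma\cdot S\psi_\Gamma\le2\sqrt k\max\psi_\Gamma$. Since $E_{\Gamma_*}>\sqrt{k+3}$ and $k\ge2$, we get $\max\psi_{\Gamma_*}>(\sqrt5-2)/\sqrt8>1/13$.

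\section*{Conclusion}

We have found the limiting ground state of the tangled chain for all densities $p\le1$. As soon as there is a shortcut, a finite fraction of the probability sits on one site, and all the multifractal exponents with $n>0$ vanish. The critical point at $p=0$ governs an infinite sequence of crossovers, at $L\sim p^{-k}$, each with an exact scaling law. In the first of these we have also shown that every bound state occupies at most two shortcuts.

Two comments are in order. The first is a likely explanation, which we do not claim to prove, of the data in Ref.~\cite{QC}. The $N$ lowest levels are split by $O(te^{-\kappa_1\ell_*})$, and $\ell_*$ is typically $L/(2N)^2$. For $p=10^{-4}$ and $Lp=N=3$ this splitting is below $10^{-150}t$. A floating-point solver will then return some vector in their $N$-dimensional span. If its direction is uniformly random, the mean moments are those of one shortcut multiplied by $\prod_{i=1}^n(2i+1)/(N+2i)$. Equating this to $N^{-\alpha n}$ at $N=3$ gives $\alpha=0.46$, $0.39$ and $0.33$ for $n=1,2,3$. The values fitted for $Lp\le5$ were $0.48$, $0.40$ and $0.33$.

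The second concerns scope. Our statements about excited states hold at fixed $Lp$. They leave open the nature of the states inside the band at fixed $p$, and do not bear on the Anderson transition driven by site-energy disorder \cite{PE,GM}.

\appendix
\section*{Appendix}

\emph{1. The discriminant.} We need one real $z$, with all $|z_e|<1$, for which $B(z)$ has simple spectrum. Keep every second segment round the ring. Together with the shortcuts these form disjoint alternating cycles. Discard one segment from each cycle that contains at least two, and set $z_e=0$ on all segments not retained. Then $T^{-1}=1+Z$, where $Z$ has the entry $z_e$ between the ends of each retained segment. With $f=Su$, the eigenvalue equation becomes $(1+Z-\mu S)f=0$. Here $\mu\ne0$, and $B$ is diagonalisable because $T>0$.

A two-site cycle has the distinct eigenvalues $z_e\pm1$. Every other component is a path. If its $z_e$ are non-zero, its matrix is tridiagonal with non-zero off-diagonal entries, so its eigenvalues are simple. For fixed $\mu$ the determinant of any component is a non-zero polynomial in its $z_e$, since $\prod_ez_e^2$ has coefficient $\pm1$. We can therefore choose the $z_e$ one component at a time, avoiding all previous eigenvalues.

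\emph{2. Motifs.} A motif is a finite-rank perturbation of separate chains, and it contains a $1$-motif. So $E_\Gamma\ge\sqrt5$ is an isolated simple eigenvalue, with $\psi_\Gamma>0$. By (\ref{form}) its terminal matrix obeys
\begin{equation}
M_\Gamma\ge E-E_\Gamma\qquad(E\ge E_\Gamma).\label{Mlow}
\end{equation}
We need three more facts.

(a) \emph{A $k$-motif has $E_\Gamma\le\sqrt{k+4}$, with equality only for the star.} We have $\psi_\Gamma=(E_\Gamma-A_0)^{-1}S\psi_\Gamma$, and the resolvent of a chain has kernel $\zeta^{|i-j|}/\mu$. If $f_c$ is the maximum of $\psi_\Gamma$ on chain $c$, then $\mu f_c\le\sum_{c'\sim c}f_{c'}$. So $\mu$ is at most the spectral radius of the tree of chains. That tree has a symmetric spectrum whose squares sum to $2k$. Its radius is thus at most $\sqrt k$, with equality only for a star-shaped tree. Equality in the kernel bound further requires all shortcut ends on the central chain to coincide. Finally $E^2=\mu^2+4$. The $k$-star attains the bound, with $u_a^2=1/2$ at its centre and $1/(2k)$ at the other terminals. By (\ref{mom}) its moments are those in (\ref{plateau}).

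(b) \emph{For $k\ge2$ and $s>\sqrt{k+3}$, finitely many $k$-motifs have $E_\Gamma>s$.} Setting $z_e=0$ on a finite segment changes $M_\Gamma$ by $O(e^{-\kappa_1\ell_e})$. It leaves the direct sum of the matrices of two smaller motifs. By (a) and (\ref{Mlow}), $E_\Gamma\le\sqrt{k+3}+O(e^{-\kappa_1\ell_e})$. This bounds all the finite lengths.

(c) \emph{Attaching a new site to a site $b$ of $\Gamma$ raises $E_\Gamma$ by at least $\psi_\Gamma(b)^2/(2E_\Gamma)$.} This follows from the trial state $\psi_\Gamma$ with amplitude $\psi_\Gamma(b)/E_\Gamma$ on the new site.

\emph{3. Clusters.} Let $Lp^{k+1}\to0$ and $Lp^k\to x\in(0,\infty]$, with $x=\infty$ if $k=1$. Choose integers $R\to\infty$ with $R^{2k}(Lp^{k+1}+p)\to0$. Call a segment \emph{long} if $\ell_e>R$. Removing the interiors of the long segments leaves $J$ arcs, or \emph{pieces}, which the shortcuts connect into \emph{clusters}.

The mean number of sets of $k+1$ shortcuts connected through ring distances at most $R$ is $O(Lp^{k+1}R^k)$. A cluster of $j\le k$ shortcuts that is not a tree has at most $j$ pieces, so the mean number of these is $O(p^jR^{2j})$. Hence w.h.p.\ every cluster is a tree with at most $k$ shortcuts, and $N\le J\le2N$. Prolonging its pieces into infinite chains turns each cluster into a motif.

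Each chain of a given $k$-motif can be wrapped on the ring in $2L$ ways. There are thus $[1+o(1)](2L)^{k+1}/|\mathrm{Aut}\,\Gamma|$ placements with separated pieces. Each is a cluster with probability $\mathcal P^k[1-O(pR)]$, so the mean count is asymptotic to $w_\Gamma Lp^k$. Distinct clusters are disjoint, and the same count shows that the joint factorial moments factorise asymptotically. For $x<\infty$ the counts therefore converge to independent Poisson variables, as for trees in a random graph \cite{ER}. For $x=\infty$, Chebyshev's inequality shows that $k$-stars are present w.h.p.

Let $E_*$ be the largest $E_\Gamma$ among the clusters, and call those attaining it \emph{leading}. For $k\ge2$, add one shortcut to a $(k-1)$-star, at distance $\ell\ge1$ along its central chain. This gives infinitely many motifs of equal weight, with $E_\Gamma>\sqrt{k+3}$ by (c). So for $s$ close enough to $\sqrt{k+3}$, we have $E_*>s$ with probability as near to one as we wish. We fix such an $s$ and work on that event. By (b), the leading motifs then come from a finite list, and all other clusters have $E_\Gamma\le E_*-\gamma$ for a constant $\gamma>0$. For $k=1$ every cluster is leading.

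\emph{4. Long segments.} Let $\mathcal E$ be the set of long segments touching a leading cluster, $\mathcal E_2$ the subset with both ends on leading clusters, and $\ell_*$ the least length in $\mathcal E$. We claim that for some $h\to\infty$, w.h.p.,
\begin{align}
\ell_e&\ge\ell_*+h&&\text{for all but one }e\in\mathcal E,\label{gap1}\\
\ell_e&\ge2\ell_*+h&&\text{for }e\in\mathcal E_2,\text{ if }k\ge2.\label{gap2}
\end{align}

Label the shortcut ends at random and condition on the pieces, up to translation. All ways of laying them round the ring with long gaps are equally probable. So their cyclic order is uniform and, independently, the long lengths are uniform subject to $\ell_e>R$ and a fixed sum.

If $J$ integers are uniform subject to $\ell_e\ge b_e$ and $\sum_e(\ell_e-b_e)=\Sigma$, there are $\binom{\Sigma+J-1}{J-1}$ possibilities. Ratios of such counts give
\begin{align}
\Prob(\ell_e=j)&\le J/\Sigma,\label{comp1}\\
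\Prob\big[\min_{e\in\mathcal E}(\ell_e-b_e)\ge j\big]&\le e^{-|\mathcal E|j(J-1)/(\Sigma+J)}.\label{comp2}
\end{align}
In our case $\Sigma\sim L$ and $J\to\infty$. Put $\Lambda=L/(J|\mathcal E|)$. Since $J=O(Lp)$ and $|\mathcal E|=O(Lp^k)$ in probability, $R/\Lambda\to0$.

By (\ref{comp2}), $\ell_*\le K\Lambda$ except with probability at most $e^{-K}+o(1)$. Condition on such a value of $\ell_*$, and on the first segment attaining it in a fixed order. The other lengths are again uniform subject to lower bounds, with $\Sigma\ge L/2$ because $|\mathcal E|\ell_*\le KL/J$. By (\ref{comp1}), Eq.~(\ref{gap1}) fails with probability at most $2h/\Lambda$. Take $h=R$.

If the leading clusters contain $J'$ pieces, then $|\mathcal E|\ge J'$, while $|\mathcal E_2|$ has mean $J'(J'-1)/(J-1)$. As $J'/J=O(p^{k-1})$, we have $|\mathcal E_2|/|\mathcal E|\to0$ for $k\ge2$. By (\ref{comp1}), the probability that $\mathcal E_2$ contains a length up to $3K\Lambda$ is at most $6K|\mathcal E_2|/|\mathcal E|$. Letting $L\to\infty$ and then $K\to\infty$ proves both claims.

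\emph{5. Selection of one cluster.} Wrap the motif of any cluster on the ring. This map is one-to-one on the neighbours of each site. The pull-back $f$ of $\psi_0$ is therefore positive and satisfies $Af\le E_0f$ on the motif. Schur's test gives $E_0\ge E_\Gamma$. In particular $E_0\ge\sqrt5$, which with (\ref{gap1}) and $\ell_*>R$ completes the case $k=1$.

For $k\ge2$, the shortest segment in $\mathcal E$ runs from a terminal $a$ of a leading cluster $C$ to a terminal $b$ of a non-leading one. A shortcut ends at $b$. So the wrapping argument still works if we attach a new site to the motif of $C$ at the point $b$, a distance $\ell_*$ along its tail. Evaluate $\zeta$ at $E_0\ge E_*$ and put $z_*=\zeta^{\ell_*}$. Then $\psi_\Gamma(b)\ge\psi_\Gamma(a)z_*$, and (c) gives
\begin{equation}
E_0-E_*\ge cz_*^2\label{shift}
\end{equation}
for a constant $c>0$.

At $E=E_0\le k+2$, write $M$ as the direct sum of the clusters' matrices $M_\Gamma$ plus the contribution $V$ of the long segments to (\ref{M}). Split the normalised solution of $Mu=0$ into $u_1$ on $C$, $u_2$ on the other leading clusters and $u_3$ on the rest. Each row of $V$ has at most three non-zero entries. Hence $\|V\|\to0$ and, by (\ref{gap1}) and (\ref{gap2}),
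\begin{gather*}
\|V_{31}\|=O(z_*),\qquad\|V_{32}\|=o(z_*),\\
\|V_{21}\|+\|V_{22}\|=o(z_*^2).
\end{gather*}
With (\ref{Mlow}), the third block row gives $[\gamma-o(1)]\|u_3\|=O(z_*)$. The second then gives $(E_0-E_*)\|u_2\|=o(z_*^2)$. By (\ref{shift}), both $u_2$ and $u_3$ tend to zero.

The first row gives $u_1\cdot M_\Gamma u_1\to0$. By (\ref{form}) and the spectral gap of the motif, $E_0-E_*\to0$ and $\tilde u_1$ approaches a multiple of $\psi_\Gamma$. By (\ref{ext}), $\psi_0$ is then within $o(1)$ in norm of $\psi_\Gamma$, truncated at distance $R/2$ and placed on $C$. Its moments converge accordingly.

For $x=\infty$, $C$ is a $k$-star, which proves (\ref{plateau}). For $x<\infty$, $\mathcal E_2$ is empty w.h.p., and each leading cluster touches $2k+2$ long segments. The lengths are exchangeable, so $C$ is uniform among the leading clusters. This proves the law of $\Gamma_*$ and Eq.~(\ref{lawk}). The averages converge because $P_{n,0}^{-1}\le1$, $E_0\le\Delta+2$ and $\sum_{j>k}\Prob(\Delta\ge j)\le\sum_{j>k}L(2p)^j/j!\to0$.

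\emph{6. Hubs.} We now prove (\ref{thermo}), so $1/p=L^{o(1)}$. As in Refs.~\cite{ADK,HM}, we compare $\psi_0$ with states attached to sites of high degree. Following Ref.~\cite{HM}, we use the exact ground states of balls. The ring is used to separate their energies in part 9.

Let $q_i$ be the number of shortcuts at $i$, and $D$ the largest integer with $L(2p)^D/D!\ge1$. Then $D\to\infty$ and $D\ln(D/p)\sim\ln L$. From $\Prob(q_i\ge m)\le(2p)^m/m!$ we get, for fixed $c>0$ and for $m\ge0$,
\begin{align}
\Prob[q_i\ge cD-O(1)]&\le L^{-c+o(1)},\label{tail1}\\
L\,\Prob(q_i\ge D+1-m)&\le[(D+1)/2p]^m.\label{tail2}
\end{align}
The mean number of sites with $q_i\ge D+2$ is at most $2/D$. The number with $q_i=D-1$ has mean at least of order $D/p$. Its relative variance vanishes, because two sites share at most one possible shortcut and $\mathcal PD^2/p^2\to0$. So $|\Delta-D|\le1$ w.h.p.

Fix a small $\theta\le1/10$ and set
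\[
\eta=\theta/2000,\qquad r=\lceil20\eta p^{-1}\ln L\rceil=L^{o(1)}.
\]
A \emph{hub} is a site with $q_i\ge(1-\eta)D$. It is \emph{regular} if the ball of radius $8r+2$ about it, in the graph distance, is a tree in which all other sites have $q_j<\theta D$. We claim that w.h.p.\ all hubs are regular.

A path with $j$ shortcut steps has at most $j+1$ runs along the ring, each with two directions. The mean number of self-avoiding paths of length $m\le17r$ from a site is therefore at most
\[
\sum_j\binom mj2^{j+1}(2p)^j=2(1+4p)^m=O(L^{1360\eta}).
\]
A path uses at most two shortcuts at any site, so (\ref{tail1}) applies independently to the remaining ones. The mean number of such paths from a hub to another site with $q_j\ge\theta D$ is thus at most $L^{1361\eta-\theta+o(1)}\to0$.

A cycle in the ball gives a path of length at most $17r$ whose final step closes a loop. The loop contains a shortcut. The last one must land within ring distance $17r$ of an earlier site of the path, which leaves $O(r^2)$ choices in place of $L-3$. The mean number of such paths from hubs is at most $L^{1361\eta-1+o(1)}\to0$. The claim follows.

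\emph{7. The graph without hubs.} Let $A'$ be $A$ with the hubs deleted. We show that w.h.p.
\begin{equation}
\|A'\|\le(1-\eta/4)\sqrt D,\label{Aprime}
\end{equation}
by a decomposition like that of Ref.~\cite{KS}. Fix $\beta>0$ with $2\sqrt{12\beta}\le\eta/8$ and an integer $K>1/\beta$. Let $\mathcal V=\{i:q_i\ge\beta D\}$. The following hold w.h.p., by first moments.

(i) No $m$ sites span more than $6m$ shortcuts. The mean number of such sets is at most $\sum_m[(eL/m)(em\mathcal P/12)^6]^m\le\sum_m[(m/L)^5/3]^m\to0$.

(ii) No two sites have three common shortcut neighbours, since $L^5\mathcal P^6\to0$.

(iii) No site has $K$ members of $\mathcal V$ within two shortcut steps. Otherwise a tree of at most $2K$ shortcuts has $K$ sites that each send $\beta D-2K$ or more shortcuts out of it. By (\ref{tail1}) the mean number of these trees is at most $L^{1-K\beta+o(1)}$.

By (i), the shortcuts with no end in $\mathcal V$ can be oriented with out-degree at most $12$, by repeatedly removing a site of least degree. Their matrix is then $U+U^T$, where $U$ has row sums at most $12$ and column sums at most $\beta D$. Its norm is at most $2\sqrt{12\beta D}$ \cite{Hayes}. By (iii), the shortcuts inside $\mathcal V$ contribute at most $K$. Let $G$ be the matrix of shortcuts from non-hubs in $\mathcal V$ to sites outside $\mathcal V$. By (ii) and (iii), $GG^T$ has row sums at most $(1-\eta)D+2K$. Altogether
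\[
\|A'\|\le2+2\sqrt{12\beta D}+K+\sqrt{(1-\eta)D+2K},
\]
which gives (\ref{Aprime}).

\emph{8. The state of one hub.} Let $\lambda_i$ and $\phi_i$ be the top eigenvalue and the positive normalised eigenvector of the ball of radius $4r$ about a regular hub $i$. Put $d_i=q_i+2$, so that $\lambda_i^2\ge d_i$. Root the ball at $i$ and define, from the leaves inwards,
\begin{equation}
g_v(\lambda)=\Big(\lambda-\sum_{w\text{ child of }v}g_w\Big)^{-1},\qquad v\ne i.\label{rec}
\end{equation}
For $\lambda\ge\sqrt{(1-\eta)D}$ each $v$ has at most $2\theta\lambda^2$ children. Since $(1+4\theta)^2\le2$, induction gives
\begin{equation}
1\le\lambda g_v\le1+4\theta.\label{gb}
\end{equation}
The eigenvalue $\lambda_i$ is a zero of $\Phi(\lambda)=\lambda-\sum_{v\sim i}g_v$, and $\phi_i(v)$ is $g_v(\lambda_i)$ times the amplitude at the parent of $v$. Thus $\lambda_i^2\le(1+4\theta)d_i\le2D$. Differentiating (\ref{rec}) writes $d\Phi/d\lambda$ as a sum, over the sites of the ball, of products of factors $g_v^2\le1$. Hence $1\le d\Phi/d\lambda\le L$.

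A tree is bipartite, so its even and odd generations each carry weight $1/2$. From the second onwards, each generation carries at most $4\theta$ times the weight of the previous one, by (\ref{gb}). Therefore
\begin{equation}
\tfrac12-2\theta\le\phi_i(i)^2\le\tfrac12,\qquad\max_{v\ne i}\phi_i(v)^2\le3/D,\label{shape}
\end{equation}
and the neighbours of $i$ carry weight $1/2-O(\theta)$. Extend $\phi_i$ by zero. An outside site has at most one neighbour in the ball, and $g_v^2\le3/D$, so
\begin{equation}
\|(A-\lambda_i)\phi_i\|\le\tau\equiv\sqrt L\,(3/D)^{2r}.\label{resid}
\end{equation}

Next, (\ref{rec}) reads $\lambda g_v=1+g_v\sum_wg_w$. Summing over the neighbours of $i$,
\[
\lambda_i^2=d_i+[1+O(\theta)]\,(2d_i-2+Y_i)/d_i,
\]
where $Y_i$ counts the shortcuts from neighbours of $i$ to sites at distance two. Given the shortcuts at $i$, it is binomial with mean $2pd_i-o(1)$. By Bennett's inequality \cite{Ben}, it deviates from its mean by $sd_i$ or more with probability at most $2(1+s/2p)^{-sd_i/2}$. For $q_i=D+1-m$ take $s=\theta(m+1)$. By (\ref{tail2}), the mean number of hubs with such a deviation is at most
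\[
2\sum_{m\ge0}\Big(\frac{D+1}{2p}\Big)^m\Big(1+\frac\theta{2p}\Big)^{-\theta(m+1)D/4}\to0.
\]
So w.h.p.\ every hub satisfies
\begin{equation}
\lambda_i^2=q_i+4+2p+O[\theta(\Delta-q_i+1)],\label{lam}
\end{equation}
with an absolute implied constant.

\emph{9. Absence of resonances.} We claim that w.h.p.\ all distinct hubs $i,j$ have
\begin{equation}
|\lambda_i-\lambda_j|\ge\delta\equiv(2D)^{-r-1}/(4L).\label{nores}
\end{equation}
Fix $i,j$ and consider the \emph{arm} $i+1,\ldots,i+r$. By regularity we may assume that it does not contain $j$. Let $\omega_m=1$ if site $i+m$ has a shortcut to some site other than $i$, $j$ and those of the arm, and $\omega_m=0$ if not. Sample these shortcuts by first drawing a set of partners conditioned to be non-empty, and then switching it on or off with $\omega_m$. Condition on everything except the $\omega_m$. This decides whether $i$ and $j$ are hubs.

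The $\omega_m$ are independent, with $\Prob(\omega_m=0)=e^{-2p[1+o(1)]}$. For $p\le1$ each value has probability at most $e^{-p/8}$. Each sequence $\omega$ thus has probability at most $L^{-5\eta/2}$.

At most one sequence makes $i$ and $j$ regular hubs that violate (\ref{nores}). For suppose that $\omega$ and $\omega'$ both do. The ball of radius $4r$ about $j$ misses the arm, so $\lambda_j$ is the same for both. Let them first differ at $m$, with $\omega_m=1$. Write $g_l$, $g_l'$ for (\ref{rec}) at site $i+l$ in the two trees, at $\lambda=\lambda_i(\omega)$. The extra children of $i+m$ contribute at least $1/\lambda$ to the sum in (\ref{rec}). By (\ref{gb}), all later differences change that sum by at most $4\theta/\lambda$. Hence $g_m-g_m'\ge\lambda^{-3}/2$.

The side branches before $i+m$ are the same in the two trees, as are the other branches at $i$. So $g_l-g_l'=g_lg_l'(g_{l+1}-g_{l+1}')$ for $l<m$, and the two functions $\Phi$ differ by
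\[
g_1-g_1'\ge\lambda^{-2m-1}/2\ge(2D)^{-r-1}/2.
\]
As $d\Phi/d\lambda\le L$, their zeros differ by at least $2\delta$. They cannot both lie at a distance less than $\delta$ from $\lambda_j$.

By (\ref{tail1}) the mean number of pairs of hubs is at most $L^{2\eta+o(1)}$. Multiplying by $L^{-5\eta/2}$ proves (\ref{nores}).

\emph{10. Selection of one hub.} For a vector $f$, let $f_H$ be its part on the hubs and $f'$ the remainder. Away from the hubs, $(E_0-A')f'=(E_0-A)f+Af_H$. Since $\|A\|=E_0\ge\sqrt D$, Eq.~(\ref{Aprime}) gives
\begin{equation}
\|f\|\le(5/\eta)\big[\|f_H\|+\|(E_0-A)f\|\big].\label{control}
\end{equation}
For every hub $j$ we have $E_0\ge\lambda_j$. Positivity and (\ref{shape}) give $\phi_j\cdot\psi_0\ge\psi_0(j)/2$, so by (\ref{resid})
\begin{equation}
(E_0-\lambda_j)\psi_0(j)\le2\tau.\label{overlap}
\end{equation}
Let $i$ be the hub with the largest $\lambda_i$. By (\ref{nores}), all other hubs have
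\[
\psi_0(j)\le2\tau/\delta=16DL^{3/2}(18/D)^r.
\]
This is smaller than any power of $1/L$, because $r\ge20\eta\ln L$ and $D\to\infty$. Equation (\ref{control}) with $f=\psi_0$ now shows that $\psi_0(i)\ge\eta/6$. Then (\ref{overlap}) gives $E_0-\lambda_i=O(\tau)$. Finally, (\ref{control}) with $f=\psi_0-\psi_0(i)\phi_i/\phi_i(i)$ gives $\|\psi_0-\phi_i\|\to0$.

For small $\theta$, Eq.~(\ref{lam}) implies $q_i=\Delta$. Since $\theta$ is arbitrarily small, (\ref{shape}) and (\ref{lam}) yield (\ref{thermo}).

\end{document}
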